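\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dn}[1]{\lVert #1\rVert_{*}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\heavy}{\mathrm{heavy}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Minimax mirror descent with heavy-tailed noise]
{Bregman Meets Winsor: Minimax Rates for\\ Stochastic Mirror Descent with Heavy-Tailed Noise}
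\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic mirror descent for relatively strongly convex objectives when the gradient noise has only a finite $p$-th moment, $1<p\le2$.
Cauvin and Mertikopoulos proved a mean square complexity of $\tilde O(\eps^{-1/(p-1)})$ and conjectured that $\eps^{-p/(2(p-1))}$ is achievable, even with unbounded gradients.
We show that, for $p<2$, the last iterate of the unmodified method does not achieve this in mean square under any deterministic schedule, and that a simple modification does.
The modified method draws three gradients per step and clips their deviations from a median at the second largest deviation seen so far.
Its last iterate has expected optimality gap $O(N^{-2(p-1)/p})$ after $N$ oracle calls.
With $O(\log(1/\delta))$ gradients per step, the gap is $O((\log(1/\delta)/N)^{2(p-1)/p})$ with probability $1-\delta$.
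Both rates are minimax optimal.
They hold for every norm, require no bound on the domain or the gradients, and use no knowledge of $p$ or of the noise level.
We also obtain the conjectured exponent, in $p$-th mean, for the L\'evy mirror flow.
\end{abstract}

\maketitle

\section{Introduction}

\para{Background and motivation}
Mirror descent \cite{NY83} adapts gradient steps to a problem through a regularizer $h$.
If smoothness and strong convexity are measured relative to $h$ \cite{LFN18}, the method applies to objectives whose gradients are neither bounded nor Lipschitz.
A standard example is an entropically regularized loss on the simplex.

Suppose that the gradient noise has a finite $p$-th moment for some $p\in(1,2]$, and possibly infinite variance.
For strongly convex problems, $\Omega(\eps^{-p/(2(p-1))})$ oracle calls are then needed to reach accuracy $\eps$ \cite{ZKV20}.
Cauvin and Mertikopoulos \cite{CM26} analyzed stochastic mirror descent in the relative setting, together with a continuous-time model driven by L\'evy noise.
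In both cases they proved that $\E\norm{x_t-x^*}^2\le\eps$ after time $\tilde O(\eps^{-1/(p-1)})$ \cite[Theorems 4 and 6]{CM26}.
They conjectured that their discrete-time theorem can be sharpened to the exponent $p/(2(p-1))$, even with unbounded gradients \cite[Section 5]{CM26}.

The usual route to this exponent is to clip stochastic gradients at a threshold that dominates the true gradient and is tuned to the noise.
In the relative setting no bound on the true gradient is available, and in practice the parameters of the noise are seldom known.

\para{Our contributions in the context of related work}
Two recent results of Liu come closest to the conjecture.
The first \cite{Liu26a} gives the optimal exponent for unmodified mirror descent under a Bregman growth condition, but only for the moment of order $p/2$ of the error.
The second \cite{Liu26b} gives optimal high-probability rates for clipped gradient descent.
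It concerns Lipschitz or smooth objectives in Euclidean geometry, and its thresholds are computed from $p$, the noise level and a gradient bound.
Our results are as follows.

\begin{enumerate}[leftmargin=2em]
\item
In continuous time, the L\'evy mirror flow attains the conjectured exponent in $p$-th mean (Theorem~\ref{thm:LMF}).
\item
In mean square, the conjecture is false for the last iterate of mirror descent and dual averaging.
The exponent $1/(p-1)$ cannot be improved by any deterministic step-sizes and learning rates (Theorem~\ref{thm:plain}).
\item
The conjectured complexity is attained once the gradients are \emph{Winsorized}, that is, clipped at an order statistic of the run itself (Theorem~\ref{thm:main}).
This is our main result.
It bounds the last iterate in expectation and with high probability, has no logarithmic factor in $N$, and needs no information about the noise.
\item
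The rate is minimax optimal, also for steep regularizers (Theorem~\ref{thm:minimax}).
The cost of high confidence can be separated from the deterministic cost when the failure probability is polynomially small (Theorem~\ref{thm:small}), but not in general (Theorem~\ref{thm:cross}).
\end{enumerate}

The main observation is deterministic.
Clip a sequence of vectors at the running $k$-th largest norm.
Then, for \emph{every} level $\Lambda$ exceeded by fewer than $k$ of them, the result is within total distance $O(k\Lambda)$ of the sequence truncated at $\Lambda$.
The level can therefore be chosen in the proof instead of in the algorithm.
Appendix~\ref{app:related} credits the earlier ideas that we use.

\section{Setup and preliminaries}

\subsection{Problem setup}
Let $\X$ be a closed convex subset, possibly unbounded, of a finite-dimensional space with norm $\norm{\cdot}$ and dual norm $\dn{\cdot}$.
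The regularizer $h$ is a lower semicontinuous convex function with domain $\X$.
Its subdifferential has a continuous selection $\nabla h$ on $\X_h=\operatorname{dom}\partial h$, and for some $K>0$,
\[
D(q,x):=h(q)-h(x)-\ip{\nabla h(x)}{q-x}\ge\tfrac K2\norm{q-x}^2
\qquad(q\in\X,\ x\in\X_h).
\]
We call $h$ \emph{steep} if $\X_h$ is the relative interior of $\X$.

The objective $f\colon\X\to\R$ is convex, with a minimizer $x^*$ and a measurable selection of subgradients $\nabla f$ on $\X_h$.
We assume that, for some $0<\mu\le L$ and $M\ge0$,
\begin{equation}\label{eq:RC}\tag{RC}
\mu D(q,x)\le f(q)-f(x)-\ip{\nabla f(x)}{q-x}\le LD(q,x)+M\sqrt{D(q,x)}
\end{equation}
for all $q\in\X$ and $x\in\X_h$.
The setting of \cite[Theorem 6]{CM26} is the case where $\X$ is compact, $h$ is steep and $M=0$.
The term in $M$, taken from \cite{Liu26a}, allows nonsmooth objectives.

Throughout, $\Err(x)$ denotes either $f(x)-\min f$ or $\mu D(x^*,x)$, and each statement holds for both choices.
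By strong convexity, both are at least $\frac{\mu K}2\norm{x-x^*}^2$.

\subsection{Stochastic gradients}
A call to the oracle at $x\in\X_h$ returns $\nabla f(x)+U(x;\omega)$, where the seeds $\omega$ of different calls are i.i.d.
For some $p\in(1,2]$ and $\sigma>0$, we assume that
\begin{equation}\label{eq:SG}\tag{SG}
\E\,U(x;\omega)=0
\quad\text{and}\quad
\E\dn{U(x;\omega)}^p\le\sigma^p
\qquad\text{for all }x\in\X_h.
\end{equation}

\subsection{Mirror descent and dual averaging}
Given $x_1\in\X_h$ and gradient inputs $g_t$, stochastic mirror descent is the recursion
\begin{equation}\label{eq:SMD}\tag{SMD}
x_{t+1}=\arg\min\nolimits_{x\in\X}\{\gamma_t\ip{g_t}{x}+D(x,x_t)\}.
\end{equation}
With the mirror map $Q(y)=\arg\max_{x\in\X}\{\ip yx-h(x)\}$, stochastic dual averaging is
\begin{equation}\label{eq:SDA}\tag{SDA}
y_1=0,\qquad y_{t+1}=y_t-\gamma_tg_t,\qquad x_t=Q(\eta_ty_t).
\end{equation}
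If $h$ is steep and $\eta_t\equiv1$, this is \eqref{eq:SMD} started at $\arg\min h$ \cite[Appendix B]{CM26}.

\section{Analysis and results in continuous time}\label{sec:cont}

In this section only, $\X$ is compact and $h$ is steep.
The L\'evy mirror flow of \cite{CM26} with constant learning rate $\eta>0$ is
\begin{equation}\label{eq:LMF}\tag{LMF}
dY(t)=-\nabla f(X(t))\,dt+d\Xi(t),\qquad X(t)=Q(\eta Y(t)),\qquad Y(0)=0,
\end{equation}
where $\Xi$ is a centered L\'evy process with finite $p$-th moments.
We consider a c\`adl\`ag strong solution with $\E\int_0^t\dn{\nabla f(X(s))}\,ds<\infty$ for all $t$.
Such a solution exists under the well-posedness hypotheses of \cite[Appendix D.1]{CM26}.

Write $\Xi=\Xi_\tame+\Xi_\heavy$, where $\Xi_\heavy$ is the compensated sum of the jumps above a fixed cutoff.
The two parts are independent and centered.
Set
\[
\sigma_\tame^2=\limsup_{s\downarrow0}\frac{\E\dn{\Xi_\tame(s)}^2}{s},
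\qquad
\sigma_\heavy^p=\limsup_{s\downarrow0}\frac{\E\dn{\Xi_\heavy(s)}^p}{s}.
\]
Both are finite, because $\Xi_\tame$ is square-integrable and $\Xi_\heavy$ is a compensated compound Poisson process whose jumps have finite $p$-th moment.

\begin{theorem}[Convergence in $p$-th mean]\label{thm:LMF}
For all $t\ge0$,
\[
\E\big[D(x^*,X(t))^{p/2}\big]
\le D(x^*,X(0))^{p/2}e^{-p\mu\eta t/2}
+2\Big(\frac{\eta\sigma_\tame^2}{2\mu K}\Big)^{p/2}
+\frac{3\eta^{p-1}\sigma_\heavy^p}{\mu K^{p/2}}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:cont}.
Taking $\eta$ of order $\eps^{p/(2(p-1))}$ gives $(\E\norm{X(t)-x^*}^p)^{2/p}\le\eps$ after time $O(\eps^{-p/(2(p-1))}\log(1/\eps))$.
The exponent is better than that of \cite[Theorem 4]{CM26}, but the moment is lower.
The next section shows that, in discrete time, this trade-off is forced unless the method is changed.

\section{Analysis and results in discrete time}\label{sec:disc}

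All results of this section are proved in Appendix~\ref{app:disc}.

\subsection{The unmodified methods}
Let $h_0(x)=\int_0^x\artanh u\,du$ on $[-1,1]$.
This is the binary entropic regularizer: it is steep, with $K=1$ and $Q=\tanh$.
The objective $f(x)=h_0(x)-x$ satisfies \eqref{eq:RC} with $\mu=L=1$ and $M=0$.

\begin{theorem}[Obstruction in mean square]\label{thm:plain}
Run \eqref{eq:SDA} on this problem with one oracle call per step and arbitrary deterministic $\gamma_t,\eta_t>0$.
\begin{enumerate}[label=\upshape(\alph*)]
\item
For each $T\ge1$ there is an i.i.d.\ additive noise, depending only on $T$ and $p$ and satisfying \eqref{eq:SG} with $\sigma=1$, such that
\[
\Prob\big(|x_{T+1}-x^*|\ge\tfrac18\big)\ge\frac{p-1}{16p}\,T^{-(p-1)}.
\]
\item
If the noise is i.i.d.\ and symmetric with $\Prob(|U|\ge u)=\min\{1,u^{-\alpha}\}$ for some $\alpha>p$, then this probability is at least $\frac18(2T)^{1-\alpha}$ for every $T\ge1$.
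\end{enumerate}
\end{theorem}

By (a), the mean square error is $\Omega(T^{-(p-1)})$ in the worst case.
For $p<2$, this is larger than the conjectured $T^{-2(p-1)/p}$.
By (b), with $p<\alpha<3-2/p$, the conjectured rate already fails on one fixed instance.

\subsection{Winsorized mirror descent}
Fix a number of steps $T$, a rank $k\ge1$ and a batch size $n\le2k$.
The total number of oracle calls is $N=nT$.
Step $t$ of \emph{Winsorized mirror descent} (WMD) is as follows.
\begin{enumerate}[leftmargin=2em]
\item
Draw stochastic gradients $g_{t,1},\dots,g_{t,n}$ at $x_t$.
Choose a center $m_t$ and set $a_{t,i}=\dn{g_{t,i}-m_t}$.
\item
Let $\lambda_t$ be the $k$-th largest of the numbers $a_{s,i}$ with $s\le t$ and $i\le n$, counted with multiplicity.
Let $\lambda_t=0$ if there are fewer than $k$ of them.
\item
Perform \eqref{eq:SMD} with $g_t=\frac1n\sum_i\tilde g_{t,i}$, where
\[
\tilde g_{t,i}=m_t+\min\{1,\lambda_t/a_{t,i}\}\,(g_{t,i}-m_t),
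\]
and $\tilde g_{t,i}=m_t$ if $a_{t,i}=0$.
\end{enumerate}
Unless stated otherwise, $n=2r-1$ is odd and $m_t$ is a \emph{metric median}.
This is a sample $g_{t,i}$ that minimizes the radius of the smallest ball centered at it containing $r$ samples of the batch.
For $k=n=1$, WMD is the unmodified method \eqref{eq:SMD}.

The step-sizes are
\begin{equation}\label{eq:step}
\gamma_t=\min\Big\{\frac1{4L},\ \frac{4(T+1-t)}{\mu\,[\ell^2-(T-t)^2]_+}\Big\},
\qquad \ell=\lfloor T/2\rfloor+2,
\end{equation}
with the convention $1/0=\infty$.
The method does not use $p$, $\sigma$, $M$ or $K$.
We write $D_1=D(x^*,x_1)$ and define the deterministic and statistical error terms
\[
R=4LD_1e^{-\mu T/(8L)}+\frac{64M^2}{\mu T},
\qquad
S=\frac{\sigma^2}{\mu K}\Big(\frac kN\Big)^{2(p-1)/p}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{eq:RC} and \eqref{eq:SG}, and run WMD with $n=2k-1$.
Then, for every $s\ge1$,
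\begin{equation}\label{eq:main}
\Prob\Big(\sqrt{\Err(x_{T+1})}>\sqrt R+800\,s\sqrt S\Big)\le2s^{-pk}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item
If $k\ge2$, then $\E\,\Err(x_{T+1})\le2R+2\cdot800^2\big(1+\frac4{pk-2}\big)S$.
\item
If $\delta\in(0,1)$ and $k=\lceil\log(2/\delta)\rceil$, then $\Err(x_{T+1})\le2R+2(800e)^2S$ with probability at least $1-\delta$.
\item
If $k=1$, $p<2$ and $\X$ is bounded, then $\E\norm{x_{T+1}-x^*}^2=O(T^{-(p-1)})$.
\end{enumerate}
\end{corollary}

By (a), three gradients per step give $\E\,\Err(x_{T+1})\le\eps$ with
\[
N=O\bigg(\frac L\mu\log\Big(2+\frac{LD_1}\eps\Big)+\frac{M^2}{\mu\eps}
+\Big(\frac{\sigma^2}{\mu K\eps}\Big)^{\frac p{2(p-1)}}\bigg)
\]
oracle calls, where the implied constant depends only on $p$.
This is the complexity conjectured in \cite{CM26}, and it holds for function values as well as for squared distances.
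For $p=3/2$, for instance, it replaces $\eps^{-2}\log(1/\eps)$ by $\eps^{-3/2}$.

\begin{remark}
The case $k=1$ describes the unmodified method.
By \eqref{eq:main}, it has the conjectured rate at every fixed confidence level.
By Corollary~\ref{cor:main}(c) and Theorem~\ref{thm:plain}, its worst-case mean square error has exact order $T^{-(p-1)}$ when $p<2$.
\end{remark}

In Corollary~\ref{cor:main}(b), the batch size multiplies the deterministic part of the complexity by $\log(1/\delta)$.
The next result removes this factor in two cases.

\begin{theorem}[Smaller batches]\label{thm:small}
Assume \eqref{eq:RC} and \eqref{eq:SG}, and let $s\ge1$.
\begin{enumerate}[label=\upshape(\alph*)]
\item
If $n=2r-1$ with $r\le k$, then \eqref{eq:main} holds with right-hand side $2s^{-pk}+T(k/T)^r$.
\item
If $\dn{\nabla f}\le G$ on $\X_h$, and WMD is run with $n=1$ and $m_t=0$, then \eqref{eq:main} holds with $\sqrt R$ replaced by $\sqrt R+72kG/(T\sqrt{\mu K})$.
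\end{enumerate}
\end{theorem}

In (a), take $s=e$ and $k=\lceil\log(4/\delta)\rceil$, and suppose that $k\le\sqrt T$.
Then $r=\min\{k,\lceil2+2\log(2/\delta)/\log T\rceil\}$ gives confidence $1-\delta$.
Thus a bounded batch size suffices whenever $\delta\ge T^{-O(1)}$.

In (b), condition \eqref{eq:RC} holds with $L=\mu$ and $M^2=8G^2/K$.
Accuracy $\eps$ is then reached with probability $1-\delta$ after
\begin{equation}\label{eq:lip}
O\bigg(\log\Big(2+\frac{\mu D_1}\eps\Big)+\frac{G^2}{\mu K\eps}
+\Big[1+\frac G{\sqrt{\mu K\eps}}+\Big(\frac{\sigma^2}{\mu K\eps}\Big)^{\frac p{2(p-1)}}\Big]\log\frac2\delta\bigg)
\end{equation}
oracle calls.
Under \eqref{eq:SG}, the terms in $G$ and $\sigma$ are those of \cite[Theorem 3]{Liu26b}, now obtained for any norm and without knowing $G$, $\sigma$ or $p$.

\subsection{Lower bounds}
The lower bound of \cite{ZKV20} does not apply to steep regularizers, as noted in \cite{CM26}.
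We therefore record one that does.
In this subsection, an algorithm is any randomized procedure that makes at most $N$ oracle calls and returns a point $\hat x$.

\begin{theorem}[The statistical term is optimal]\label{thm:minimax}
Let $\mu,K,\sigma>0$, $\delta\in(0,1/2)$ and $\rho=\log(1/(2\delta))/(2N)$.
Suppose that $N$ is large enough that $\rho\le1/2$ and $\sigma\rho^{(p-1)/p}\le2\mu K$.
For every algorithm there is an instance with $\X=[-1,1]$, $h=Kh_0$, $L=\mu$ and $M=0$ on which
\[
\Prob\Big(\Err(\hat x)\ge\frac{\sigma^2}{32\mu K}\,\rho^{2(p-1)/p}\Big)\ge\delta.
\]
\end{theorem}

Hence the term $S$ in Corollary~\ref{cor:main}(b) is optimal up to a universal constant for $\delta\le1/4$.
Taking $\delta=1/4$ shows that the same is true in part (a) with $k=3$.

One might hope that, for every $\delta$, the complexity is simply the deterministic cost plus $[1+(\sigma^2/(\mu K\eps))^{p/(2(p-1))}]\log(1/\delta)$.
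This is false.

\begin{theorem}[A cross term is necessary]\label{thm:cross}
Let $d\ge2$, $0<\sigma\le G$, $\delta\in(0,1/4)$ and $\eps=G^2/(8d^2)$.
Let $\X$ be the Euclidean ball of radius $G$ in $\R^d$, with $h=\frac12\norm{\cdot}_2^2$.
Suppose that an algorithm achieves $\Err(\hat x)<\eps$ with probability at least $1-\delta$ on all instances with $\mu=L=1$, $M=2G$ and $\norm{\nabla f}_2\le2G$.
Then
\[
N\ge\frac G{\sqrt{8\eps}}\cdot\frac{\log(1/(4\delta))}{4\log(2G/\sigma)}.
\]
\end{theorem}

For $\sigma=G/d$ and $\log(1/\delta)=d^2$, the additive formula would give $O(d^2)$ calls, whereas $\Omega(d^3/\log d)$ are needed.
More generally, the term $G\log(1/\delta)/\sqrt{\mu K\eps}$ in \eqref{eq:lip} is necessary up to the factor $\log(2G/\sigma)$.

\section{Concluding remarks}

Under relative strong convexity and heavy-tailed noise, unmodified mirror descent has the optimal typical error but a suboptimal mean square error.
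Winsorization closes this gap without any information about the noise.

Our optimality claims concern the statistical term and the cross term above.
We have not determined the exact lower-order terms when the gradients are unbounded and $\delta$ is smaller than every power of $T$.
In particular, we do not know whether the factor $L/\mu$ must then be multiplied by a function of $\delta$.
The step-sizes use $\mu$, $L$ and $T$, and we have not optimized the numerical constants.

\appendix
\numberwithin{equation}{section}

\section{Related works}\label{app:related}

\para{Unmodified methods}
Fatkhullin, H\"ubler and Lan \cite{FHL25} obtained the optimal exponent in $p$-th mean for projected gradient descent, using the energy $\norm{x-x^*}^p$.
The use of its Bregman analogue, on which Theorem~\ref{thm:LMF} rests, was suggested in the last remark of \cite{CM26}.
Theorem~\ref{thm:plain} is related to the lower bound in \cite{FHL25} for linear methods on unbounded convex problems.

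Liu \cite[Theorem 3.2]{Liu26a} bounds the moment of order $p/2$ of the error of \eqref{eq:SMD}, including its last iterate, under the growth condition $f(x)-\min f\ge\mu D(x^*,x)$.
The case $k=1$ of Theorem~\ref{thm:main} is a counterpart of that result, and we claim no new exponent for it.
The hypotheses differ: in the example of Theorem~\ref{thm:plain}, $f$ is bounded while $D(x^*,x)\to\infty$ at the boundary, so the growth condition fails.

\para{Robust gradient estimates}
Mirror descent with truncation around an anchor gradient goes back to \cite{NNTJ19}.
Sharp rates for tuned clipping are proved in \cite{Liu25,Liu26b}, which also treat composite objectives and a finer noise model than ours.
See \cite{OW26} for Polyak--\L ojasiewicz objectives.

Thresholds taken from the data appear in online learning, as a running maximum \cite{Cut19} or a top-$k$ filter \cite{vESKK21}.
They also appear in quantile clipping \cite{MG23} and in the trimmed mean \cite{LM21}.
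The metric median is from \cite{NY83,HS16}.
To our knowledge, the adaptive guarantees of Theorem~\ref{thm:main} for $k\ge2$ are new even in Euclidean geometry.

\para{Other ingredients}
The moving comparator of Proposition~\ref{prop:energy}, and the idea of letting the last step-sizes decay linearly, come from \cite{ZG25,LZ24}.
Theorem~\ref{thm:minimax} adapts the standard two-point argument of \cite{DLLO16,ZKV20,Liu25}.
Theorem~\ref{thm:cross} combines a classical hard function \cite{NY83} with the type of argument used for computing a noisy OR \cite{FRPU94}.

\section{Results in continuous time: Omitted proofs from Section \ref{sec:cont}}\label{app:cont}

We use three standard facts about the function $F(z)=h(x^*)+h^*(z)-\ip z{x^*}$, where $h^*$ is the conjugate of $h$ \cite[Appendix B]{CM26}.
Its gradient is $Q(z)-x^*$.
This gradient is $(1/K)$-Lipschitz.
For steep $h$, we have $F(z)=D(x^*,Q(z))$.

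\begin{proof}[Proof of Theorem~\ref{thm:LMF}]
Put $\Psi=2KF$ and $d(z)=K(Q(z)-x^*)$.
Then $\norm{d(z)}^2\le\Psi(z)$ and
\begin{equation}\label{eq:Psi}
\Psi(z+w)\le\Psi(z)+2\ip w{d(z)}+\dn w^2.
\end{equation}
Fix $b>\eta\sigma_\tame^2/\mu$ and let $H=(\Psi+b)^{p/2}$.
The gradient $\nabla H=p(\Psi+b)^{p/2-1}d$ is continuous, and it is bounded because $\X$ is compact.

\emph{Step 1: pointwise estimates.}
We claim that
\begin{equation}\label{eq:H}
H(z+w)-H(z)-\ip w{\nabla H(z)}\le\min\big\{\tfrac p2b^{p/2-1}\dn w^2,\ 2\dn w^p\big\}.
\end{equation}
The first bound follows from \eqref{eq:Psi} and the concavity of $u\mapsto u^{p/2}$.
For the second, choose $u,v\in\R^2$ with $|u|^2=\Psi(z)+b$, $|v|=\dn w$ and $u\cdot v=\ip w{d(z)}$.
This is possible since $\norm{d(z)}\le|u|$.
By \eqref{eq:Psi}, $H(z+w)\le|u+v|^p$.
The claim then follows from the Euclidean inequality $|u+v|^p\le|u|^p+p|u|^{p-2}u\cdot v+2^{2-p}|v|^p$ \cite[Theorem 6.3]{RN20}.

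Moreover, \eqref{eq:RC} gives $\ip{\nabla f(x)}{x-x^*}\ge\mu D(x^*,x)$.
Hence
\begin{equation}\label{eq:drift}
\ip{\nabla f(Q(z))}{\nabla H(z)}\ge\tfrac{p\mu}2(\Psi(z)+b)^{p/2-1}\Psi(z)\ge\tfrac{p\mu}2\big(H(z)-b^{p/2}\big).
\end{equation}

\emph{Step 2: evolution of the mean.}
Let $Z=\eta Y$ and $\phi(t)=\E H(Z(t))$.
The function $\phi$ is finite and continuous, since $H$ is Lipschitz and $Z$ is continuous in $L^1$.
Divide an interval $[t',t'']$ into equal pieces $[t_i,t_{i+1})$.
On the $i$-th piece, let $B_i$ and $C_i$ be the increments of $\Xi_\tame$ and $\Xi_\heavy$, and let $A_i=-\int_{t_i}^{t_{i+1}}\nabla f(X(s))\,ds$.

The variables $Z(t_i)$, $B_i$ and $C_i$ are independent.
Applying the two bounds of \eqref{eq:H} in turn gives
\[
\E H(Z(t_i)+\eta B_i+\eta C_i)\le\phi(t_i)+\tfrac p2b^{p/2-1}\eta^2\,\E\dn{B_i}^2+2\eta^p\,\E\dn{C_i}^p.
\]
The remaining increment is
\[
H(Z(t_{i+1}))-H(Z(t_{i+1})-\eta A_i)
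=-\eta\int_{t_i}^{t_{i+1}}\!\!\int_0^1\ip{\nabla f(X(s))}{\nabla H(Z(t_{i+1})-\theta\eta A_i)}\,d\theta\,ds.
\]
As the mesh tends to $0$, the argument of $\nabla H$ tends to $Z(s)$ by right-continuity.
Sum over $i$, and use dominated convergence and \eqref{eq:drift}.
With $\beta=p\mu\eta/2$ and our choice of $b$, we obtain
\[
\phi(t'')-\phi(t')\le-\beta\int_{t'}^{t''}(\phi(s)-\bar\phi)\,ds,
\qquad
\bar\phi=2b^{p/2}+\frac{4\eta^{p-1}\sigma_\heavy^p}{p\mu}.
\]
Therefore $e^{\beta t}(\phi(t)-\bar\phi)$ is nonincreasing.
Since $\phi(0)\le\Psi(0)^{p/2}+b^{p/2}$, it follows that $\phi(t)\le\bar\phi+e^{-\beta t}\Psi(0)^{p/2}$.
Finally, let $b\downarrow\eta\sigma_\tame^2/\mu$, divide by $(2K)^{p/2}$, and note that $4/(p2^{p/2})\le3$.
\end{proof}

\section{Results in discrete time: Omitted proofs from Section \ref{sec:disc}}\label{app:disc}

\subsection{A pathwise energy inequality}
No probability is used in this subsection.

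\begin{lemma}[One step]\label{lem:step}
Let $x^+$ be the update \eqref{eq:SMD} of $x\in\X_h$ with input $g=\nabla f(x)+V$ and step-size $\gamma\le1/(4L)$.
For all $q\in\X$,
\[
D(q,x^+)+\gamma[f(x^+)-f(q)]\le(1-\mu\gamma)D(q,x)+\gamma\ip V{q-x}+\gamma^2\big(\dn V^2/K+M^2\big).
\]
\end{lemma}

\begin{proof}
Write $D^+=D(x^+,x)$.
The optimality condition for $x^+$ and the three-point identity give the standard prox inequality \cite{CT93}, \cite[Appendix B]{CM26}:
\[
D(q,x^+)\le D(q,x)+\gamma\ip g{q-x^+}-D^+.
\]
By \eqref{eq:RC} and the strong convexity of $h$,
\begin{align*}
\ip{\nabla f(x)}{q-x^+}&\le f(q)-f(x^+)-\mu D(q,x)+LD^++M\sqrt{D^+},\\
\ip V{q-x^+}&\le\ip V{q-x}+\dn V\sqrt{2D^+/K}.
\end{align*}
To conclude, use $\gamma LD^+\le D^+/4$ together with
\[
\gamma M\sqrt{D^+}\le\gamma^2M^2+D^+/4,
\qquad
\gamma\dn V\sqrt{2D^+/K}\le\gamma^2\dn V^2/K+D^+/2.\qedhere
\]
\end{proof}

For the step-sizes \eqref{eq:step}, set $W_0=1$, $W_t=\prod_{s\le t}(1-\mu\gamma_s)^{-1}$ and $w_t=\gamma_tW_t$.
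Since $\mu w_t=W_t-W_{t-1}$, we have
\[
\bar v_t:=\frac1{w_t+\dots+w_T}=\frac\mu{W_T-W_{t-1}}.
\]

\begin{lemma}[Step-sizes]\label{lem:sched}
We have $\bar v_1\le4Le^{-\mu T/(8L)}$, and $\gamma_t^2\bar v_tW_t\le64/(\mu T^2)$ for all $t\le T$.
\end{lemma}

\begin{proof}
For $1\le j\le\ell-1$, let $\alpha_j=4j/(\ell^2-(j-1)^2)$.
These numbers increase to $\alpha_{\ell-1}=1$.
With $j=T+1-t$, we have $\mu\gamma_t=\min\{\mu/(4L),\alpha_j\}$ for $j\le\ell-1$, and $\gamma_t=1/(4L)$ for $j\ge\ell-1$.
The latter range is $t\le\lceil T/2\rceil$.
Thus $\bar v_1\le1/w_{\lceil T/2\rceil}\le4Le^{-\mu T/(8L)}$.

For the second claim, observe that
\[
\mu\gamma_t^2\bar v_tW_t=\varphi(\mu\gamma_t,W_t/W_T),
\qquad
\varphi(a,P):=\frac{a^2P}{1-(1-a)P}=\frac{a^2}{1/P-1+a}.
\]
The function $\varphi$ is increasing in both arguments on $(0,1]^2$.
Since $1-\alpha_j=(\ell^2-(j+1)^2)/(\ell^2-(j-1)^2)$, a telescoping product gives
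\[
\pi_j:=\prod_{i=1}^j(1-\alpha_i)=\frac{(\ell^2-j^2)(\ell^2-(j+1)^2)}{\ell^2(\ell^2-1)}
\qquad(0\le j\le\ell-1).
\]
Let $J$ be the first index with $\alpha_J\ge\mu/(4L)$.
If $j\le J$, then $\mu\gamma_t\le\alpha_j$ and $W_t/W_T=\pi_{j-1}$.
If $j>J$, then $\mu\gamma_t\le\alpha_J$ and $W_t/W_T\le\pi_{J-1}$.
It therefore suffices to bound $\varphi(\alpha_j,\pi_{j-1})=\alpha_j^2\pi_{j-1}/(1-\pi_j)$ for $j\le\ell-1$.
The formula for $\pi_j$ gives
\[
\alpha_j^2\pi_{j-1}\le\frac{16j^2}{\ell^2(\ell^2-1)},
\qquad
1-\pi_j\ge1-\frac{\ell^2-(j+1)^2}{\ell^2-1}\ge\frac{j^2}{\ell^2-1}.
\]
The ratio is at most $16/\ell^2\le64/T^2$.
\end{proof}

\begin{proposition}[Energy]\label{prop:energy}
Run \eqref{eq:SMD} with the step-sizes \eqref{eq:step} and arbitrary inputs $g_t=\nabla f(x_t)+V_t$.
Let $c=8/(T\sqrt{\mu K})$.
There are numbers $E_t\ge0$ and vectors $d_t$, with $E_{t-1}$ and $d_t$ determined by $V_1,\dots,V_{t-1}$, such that $E_0\le R$, $\Err(x_{T+1})\le E_T$, and
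\[
\norm{d_t}^2\le E_{t-1},
\qquad
E_t\le E_{t-1}+2c\ip{V_t}{d_t}+c^2\dn{V_t}^2
\qquad(1\le t\le T).
\]
\end{proposition}

\begin{proof}
Take $v_t=\bar v_t$ if $\Err$ is the optimality gap, and $v_t=\mu/W_T$ if $\Err=\mu D(x^*,\cdot)$.
In both cases $v_t$ is nondecreasing and $v_t\le\bar v_t$.
By Lemma~\ref{lem:sched}, $c_t:=\gamma_t\sqrt{v_tW_t/K}\le c$.

Put $v_0=v_1$ and $z_0=x^*$, and define $z_t\in\X$ by $v_tz_t=v_{t-1}z_{t-1}+(v_t-v_{t-1})x_t$.
Let
\[
A_t=\sum_{s\le t}w_sv_s[f(x_{s+1})-f(z_s)],
\qquad
E_t=v_tW_tD(z_t,x_{t+1})+A_t+KM^2\sum_{t<s\le T}c_s^2.
\]
Lemma~\ref{lem:sched} gives $E_0\le v_1D_1+KM^2Tc^2\le R$.

In the case $v_t=\mu/W_T$, we have $z_t=x^*$.
Hence $A_t\ge0$ and $E_T\ge\mu D(x^*,x_{T+1})$.
In the case $v_t=\bar v_t$, write $\Delta_s=f(x_s)-\min f$.
Convexity and the identity $v_{j+1}-v_j=w_jv_jv_{j+1}$ give
\[
v_s[f(z_s)-\min f]\le\sum_{j<s}w_jv_jv_{j+1}\Delta_{j+1}.
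\]
Consequently, for $t\ge1$,
\[
A_t\ge w_tv_t\Delta_{t+1}+\sum_{j<t}w_jv_j\Delta_{j+1}\Big(1-v_{j+1}\sum_{s=j+1}^tw_s\Big)\ge w_tv_t\Delta_{t+1}\ge0.
\]
Since $w_Tv_T=1$, we get $E_T\ge\Delta_{T+1}$.

In both cases, the convexity of $D(\cdot,x_t)$ gives
\begin{equation}\label{eq:conv}
v_tW_{t-1}D(z_t,x_t)\le v_{t-1}W_{t-1}D(z_{t-1},x_t)\le E_{t-1}.
\end{equation}
Apply Lemma~\ref{lem:step} with $q=z_t$, multiply by $v_tW_t$, and use the first inequality in \eqref{eq:conv}.
This yields
\[
E_t\le E_{t-1}+v_tw_t\ip{V_t}{z_t-x_t}+c_t^2\dn{V_t}^2.
\]
Set $d_t=v_tw_t(z_t-x_t)/(2c)$.
Since $c_t\le c$ and $W_t\le2W_{t-1}$, \eqref{eq:conv} gives
\[
\norm{d_t}^2\le\tfrac14Kv_tW_t\norm{z_t-x_t}^2\le\tfrac12v_tW_tD(z_t,x_t)\le E_{t-1}.\qedhere
\]
\end{proof}

\subsection{Winsorization}
Consider WMD with arbitrary centers $m_t$, each a measurable function of the first $t$ batches.
Let
\[
U_{t,i}=g_{t,i}-\nabla f(x_t),
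\qquad
\Gamma=\max_{t\le T}\dn{m_t-\nabla f(x_t)}.
\]
Given a level $\Lambda>0$, call an index $(t,i)$ \emph{bad} if $\dn{U_{t,i}}>\Lambda$, and \emph{good} otherwise.
Let $\bar U_{t,i}=U_{t,i}$ for good indices and $\bar U_{t,i}=0$ for bad ones.

\begin{lemma}[Comparison with truncation]\label{lem:wins}
If fewer than $k$ indices are bad, then
\[
\sum_{t,i}\dn{\tilde g_{t,i}-\nabla f(x_t)-\bar U_{t,i}}\le k(2\Lambda+3\Gamma).
\]
\end{lemma}

\begin{proof}
Every good index has $a_{t,i}\le\Lambda+\Gamma$.
Hence $\lambda_t\le\Lambda+\Gamma$ for all $t$.
A bad index therefore contributes at most $\lambda_t+\Gamma\le\Lambda+2\Gamma$ to the sum, and there are fewer than $k$ of them.

A good index contributes $\dn{\tilde g_{t,i}-g_{t,i}}=(a_{t,i}-\lambda_t)_+$.
The total contribution of the good indices is
\[
\int_0^{\Lambda+\Gamma}\#\{(t,i)\text{ good}:\lambda_t\le u<a_{t,i}\}\,du.
\]
Fix $u$ for which this set is nonempty, and let $\tau$ be the last time with $\lambda_\tau\le u$.
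Every index in the set has $t\le\tau$ and $a_{t,i}>\lambda_\tau$.
By the definition of $\lambda_\tau$, there are fewer than $k$ such indices.
The integral is thus at most $k(\Lambda+\Gamma)$.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $n\le2k$, $s\ge1$ and $\Lambda=es\sigma(N/k)^{1/p}$.
With probability at least $1-2s^{-pk}$, fewer than $k$ indices are bad and
\[
\sqrt{\Err(x_{T+1})}\le\sqrt R+\frac{k\,(76\Lambda+72\Gamma)}{N\sqrt{\mu K}}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a scalar recursion.}
Apply Proposition~\ref{prop:energy} to $V_t=\frac1n\sum_i\tilde g_{t,i}-\nabla f(x_t)$.
Put $\Theta_t=\sqrt{E_t+c^2\Lambda^2}$ and $u_t=d_t/\Theta_{t-1}$.
Then $\norm{u_t}\le1$, and $u_t$ is determined before batch $t$ is drawn.
We have
\[
\Theta_t^2\le\Theta_{t-1}^2+2c\Theta_{t-1}\ip{V_t}{u_t}+c^2\dn{V_t}^2
\qquad\text{and}\qquad
\Theta_{t-1}\ge c\Lambda.
\]
Completing the square, and separately using the concavity of the square root, we get
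\begin{equation}\label{eq:sqrt}
\frac{\Theta_t-\Theta_{t-1}}c\le\min\Big\{\dn{V_t},\ \ip{V_t}{u_t}+\frac{\dn{V_t}^2}{2\Lambda}\Big\}.
\end{equation}
Write $V_t=\bar V_t+\xi_t$ with $\bar V_t=\frac1n\sum_i\bar U_{t,i}$, so that $\dn{\bar V_t}\le\Lambda$.
We claim that
\begin{equation}\label{eq:split}
\frac{\Theta_t-\Theta_{t-1}}c\le\ip{\bar V_t}{u_t}+\frac{\dn{\bar V_t}^2}{2\Lambda}+3\dn{\xi_t}.
\end{equation}
If $\dn{\xi_t}\le2\Lambda$, this follows by expanding the second bound in \eqref{eq:sqrt}.
Otherwise, the first bound is at most $\Lambda+\dn{\xi_t}\le-\Lambda+3\dn{\xi_t}$, which again gives \eqref{eq:split}.

Define
\[
\zeta_{t,i}=\frac23\bigg(\frac{\ip{\bar U_{t,i}}{u_t}}\Lambda+\frac{\dn{\bar U_{t,i}}^2}{2\Lambda^2}\bigg).
\]
Summing \eqref{eq:split} and using the convexity of $\dn{\cdot}^2$, we obtain
\begin{equation}\label{eq:sum}
\sqrt{\Err(x_{T+1})}\le\sqrt R+c\Big(\Lambda+\frac{3\Lambda}{2n}\sum_{t,i}\zeta_{t,i}+3\sum_t\dn{\xi_t}\Big).
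\end{equation}

\emph{Step 2: two events.}
Let $\rho=(\sigma/\Lambda)^p$, so that $eN\rho/k\le s^{-p}$.
Order the $N$ calls chronologically, and write $\E'$ for expectation given all earlier calls.
Each index is bad with conditional probability at most $\rho$.
The probability that at least $k$ indices are bad is therefore at most
\[
\binom Nk\rho^k\le(eN\rho/k)^k\le s^{-pk}.
\]

For a fixed index, put $b=\dn{U_{t,i}}/\Lambda$.
Then $|\zeta_{t,i}|\le b\mathbf1_{\{b\le1\}}$.
Since $\E'U_{t,i}=0$ and $1<p\le2$,
\[
\E'\zeta_{t,i}\le\E'\big[b\mathbf1_{\{b>1\}}+b^2\mathbf1_{\{b\le1\}}\big]\le\rho,
\qquad
\E'\zeta_{t,i}^2\le\rho.
\]
For $\theta\ge0$ and $|y|\le1$, we have $e^{\theta y}\le1+\theta y+(e^\theta-1-\theta)y^2$.
Hence $\E'e^{\theta\zeta_{t,i}}\le\exp(\rho e^\theta)$.
Choosing $e^\theta=k/(N\rho)>1$ gives
\[
\Prob\Big(\sum_{t,i}\zeta_{t,i}\ge k\Big)\le\exp(N\rho e^\theta-\theta k)=(eN\rho/k)^k\le s^{-pk}.
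\]

\emph{Step 3: conclusion.}
Outside these two events, Lemma~\ref{lem:wins} gives $\sum_t\dn{\xi_t}\le k(2\Lambda+3\Gamma)/n$.
Also $\Lambda\le2k\Lambda/n$.
The bracket in \eqref{eq:sum} is thus at most $(k/n)(\frac{19}2\Lambda+9\Gamma)$.
It remains to note that $c/n=8/(N\sqrt{\mu K})$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
Take $\Lambda$ as in Proposition~\ref{prop:tail}, so that $k\Lambda/(N\sqrt{\mu K})=es\sqrt S$.

Suppose that a batch of size $2r-1$ has fewer than $r$ bad indices.
Then at least $r$ of its samples are within $\Lambda$ of $\nabla f(x_t)$, and so within $2\Lambda$ of each other.
The ball defining the metric median therefore has radius at most $2\Lambda$.
This ball contains $r$ samples, one of which must be good.
Hence $\dn{m_t-\nabla f(x_t)}\le3\Lambda$.

If $r=k$, this applies to every batch on the event of Proposition~\ref{prop:tail}.
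Thus $\Gamma\le3\Lambda$, and Theorem~\ref{thm:main} follows since $(76+3\cdot72)e<800$.

If $r\le k$, the probability that some batch has at least $r$ bad indices is at most
\[
T\binom nr(\sigma/\Lambda)^{pr}\le T(k/T)^r.
\]
This proves Theorem~\ref{thm:small}(a).
For part (b), apply Proposition~\ref{prop:tail} with $\Gamma\le G$ and $N=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $Z=(\sqrt{\Err(x_{T+1})}-\sqrt R)_+/(800\sqrt S)$.
Then $\Err(x_{T+1})\le2R+2\cdot800^2SZ^2$, and $\Prob(Z>s)\le2s^{-pk}$ for all $s>0$.
For (a), use
\[
\E Z^2\le1+\int_1^\infty4s^{1-pk}\,ds=1+\frac4{pk-2}.
\]
For (b), take $s=e$.

For (c), let $B$ be the diameter of $\X$ and $\tau=800\sqrt{2S/(\mu K)}$.
Then $\norm{x_{T+1}-x^*}\le\sqrt{2R/(\mu K)}+\min\{B,\tau Z\}$, and
\[
\E\min\{B,\tau Z\}^2\le\int_0^B4u(\tau/u)^p\,du=\frac{4\tau^pB^{2-p}}{2-p}.
\]
Finally, $\tau^p=O(T^{1-p})$ and $R=O(1/T)$.
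\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
We first consider any i.i.d.\ symmetric noise which satisfies, for some $\kappa\in(0,1]$,
\begin{equation}\label{eq:tailcond}
\Prob(|U|\ge u)\ge\min\{1,\kappa/u\}\qquad(0<u\le2T).
\end{equation}
Since $f'(x_t)=\eta_ty_t-1$, the dual recursion is linear.
It gives $x_{T+1}=\tanh z$, where
\[
z=\sum_{t=1}^T\omega_t(1-U_t),
\qquad
\omega_t=\eta_{T+1}\gamma_t\prod_{s=t+1}^T(1-\gamma_s\eta_s).
\]
We show that $\Prob(|z-1|\ge1/2)\ge\kappa/8$.

If $\sum_t\omega_t\le1/2$, symmetry gives $\Prob(z\le1/2)\ge1/2$.
Otherwise, the set $I=\{t:|\omega_t|\ge1/(4T)\}$ satisfies $\sum_{t\in I}|\omega_t|\ge1/4$.
By \eqref{eq:tailcond},
\[
\sum_{t\in I}\Prob(|\omega_tU_t|\ge\tfrac12)\ge\sum_{t\in I}\min\{1,2\kappa|\omega_t|\}\ge\kappa/2.
\]
By independence, some $t$ has $|\omega_tU_t|\ge1/2$ with probability at least $1-e^{-\kappa/2}\ge\kappa/4$.
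Condition on all the absolute values $|U_t|$, and on all signs except the one at the first such $t$.
The two equally likely values of $z$ differ by at least $1$, so one of them has $|z-1|\ge1/2$.
This proves the claim.

Now $x^*=\tanh1$, and $|z-1|\ge1/2$ implies $|x_{T+1}-x^*|\ge\tanh\frac32-\tanh1>\frac18$.
For (a), take $\kappa=\frac{p-1}p(2T)^{1-p}$, and let $|U|\le2T$ satisfy \eqref{eq:tailcond} with equality.
Then $\E|U|^p\le\int_0^{2T}p\kappa u^{p-2}\,du=1$.
For (b), condition \eqref{eq:tailcond} holds with $\kappa=(2T)^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Put $a=\sigma\rho^{-1/p}/2$ and $\theta=a\rho$, so that $\theta\le\mu K$.
Consider the objectives $f_\pm(x)=\mu h(x)\mp\theta x$.
Their oracles return $\mu h'(x)\mp aB$, where $B$ is a Bernoulli variable with mean $\rho$.
These oracles are unbiased, and their $p$-th central moment is at most $2\rho a^p\le\sigma^p$.
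The minimizers are $\pm\tanh(\theta/(\mu K))$, whose absolute value is at least $\theta/(2\mu K)$.

With probability at least $(1-\rho)^N\ge e^{-2\rho N}=2\delta$, all the Bernoulli variables vanish.
On this event the algorithm sees the same answers on both instances, and at least one of $\hat x\le0$ and $\hat x\ge0$ has conditional probability at least $1/2$.
So, on one of the instances, $|\hat x-x^*|\ge\theta/(2\mu K)$ with probability at least $\delta$.
This implies $\Err(\hat x)\ge\theta^2/(8\mu K)$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
For $j=0,1,\dots,d$, let
\[
f_j(x)=G\max_{1\le i\le d,\ i\ne j}x_i+\tfrac12\norm x_2^2,
\qquad
\nabla f_j(x)=Ge_{i_j(x)}+x,
\]
where $i_j(x)$ is the smallest maximizing index and $e_i$ is the $i$-th basis vector.
These objectives belong to the stated class.
The minimizer of $f_0$ is $-(G/d)\mathbf1$.
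For $j\ge1$, the minimizer of $f_j$ is $-G(\mathbf1-e_j)/(d-1)$.
Comparing $j$-th coordinates shows that these two points are at distance at least $G/d$.
No point therefore has error less than $\eps$ for both $f_0$ and $f_j$.

The difference $\Delta_j=\nabla f_0-\nabla f_j$ has norm at most $\sqrt2G$, and it vanishes unless $i_0(x)=j$.
Give $f_0$ an exact oracle.
For $f_j$, let the noise equal $\Delta_j(x)$ or $-\Delta_j(x)$ with probability $\rho=(\sigma/(2G))^2$ each, and $0$ otherwise.
Its $p$-th moment is at most $4\rho G^p\le\sigma^p$.

Run the algorithm on $f_0$, and let $N_j$ count its queries with $i_0(x)=j$.
Some $j\ge1$ has $\E N_j\le N/d$.
By Markov's inequality, with probability at least $1/4$ over the internal randomness, the run succeeds and $N_j\le2N/d$.
Fix any such realization of the internal randomness and run the algorithm on $f_j$.
With probability at least $\rho^{2N/d}$, it receives exactly the same answers, and hence fails.
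Thus $\delta\ge\frac14\rho^{2N/d}$.
Since $d=G/\sqrt{8\eps}$, this is the stated bound.
\end{proof}

\end{document}
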